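\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
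\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf The Darboux theorem for multidimensional\\[1mm] Dubrovin--Novikov brackets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every nondegenerate Poisson bracket of hydrodynamic type, with any number $N$ of components and in any dimension $n$, is locally obtained from a constant bracket on $N$ potentials. The substitution is analytic and of the first order, except that some of the fields have to be taken in their own Lagrangian coordinates. We determine exactly when such coordinates are needed. No assumption is made on the eigenvalues or the Jordan structure of the metrics. The theorem thus covers all singular nondegenerate brackets, for which reduction to a constant form by a change of coordinates is in general impossible. The proof rests on a structure theorem: every nondegenerate bracket has a system of linear differential constraints in involution whose Hamiltonian reduction is constant.
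\end{abstract}

\section{Introduction}

This paper gives a canonical form for all nondegenerate {\it multidimensional Poisson brackets of hydrodynamic type}
\begin{equation}\label{DN}
\{u^i(x),u^j(y)\}=g^{ij\alpha}(u(x))\,\delta_\alpha(x-y)+b^{ij\alpha}_k(u(x))\,u^k_\alpha(x)\,\delta(x-y).
\end{equation}
Here $u=(u^1,\dots,u^N)$, $x=(x^1,\dots,x^n)$, a subscript $\alpha$ denotes the derivative $\pa_\alpha=\pa/\pa x^\alpha$, and repeated indices are summed. Put $g(u,\lambda)=(\lambda_\alpha g^{ij\alpha}(u))$. We call the bracket {\it nondegenerate} at $u_0$ if $\det g(u_0,\lambda)\not\equiv0$. After a linear change of $x$, all the metrics $g^{ij\alpha}$ are then nondegenerate near $u_0$.

Dubrovin and Novikov \cite{DN1} proved that for $n=1$ a nondegenerate bracket is constant in suitable coordinates. In \cite{DN2} they found that this fails for $n\geq2$, and they raised the classification problem. Mokhov \cite{M1} found the full set of conditions on the coefficients and treated small values of $N$. In \cite{M2} he proved that a bracket can be made constant if one of its metrics has distinct eigenvalues with respect to each of the others. Ferapontov, Lorenzoni and Savoldi \cite{FLS} classified the brackets with $n=2$, $N\leq4$, those with $n=N=3$, and those with $n=2$ having one Jordan block for each eigenvalue. Strachan \cite{St} constructed further families. For $n=2$ the underlying algebras are the quadratic Novikov algebras of \cite{HBG}, whose double extensions are studied in \cite{DH}. No canonical form has been known for general $N$, even for $n=2$.

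There are very many brackets up to changes of the coordinates $u$. Already for $n=2$ and $N=2r$, the two-step nilpotent examples depend on $r(r^2-1)/3$ parameters (see Section~2), while changes of flat coordinates have only $O(N^2)$. We show that all this variety comes from constant brackets once one passes to potentials.

Let $D=g^{ij\alpha}(u_0)\pa_\alpha$. Give $N$ fields $\xi(x)$ the bracket with the operator $-D^{-1}$, so that $D\xi$ has the constant Dubrovin--Novikov bracket $D$. Our main result, Theorem~\ref{main}, says that {\it every bracket \eqref{DN} nondegenerate at $u_0$ is obtained from this one by an analytic substitution}
\begin{equation}\label{subst}
u(x)=U\bigl(v(x),\ w^1(x+\chi_1\xi(x)),\dots,w^k(x+\chi_k\xi(x))\bigr).
\end{equation}
Here the $\chi_j$ are linear maps, and $v$ and $w$ are linear combinations of the first derivatives of $\xi$ whose mutual brackets are local and constant. The shifted arguments can be avoided if and only if the quadratic forms $g(u,\lambda)$, for $u$ near $u_0$, are all congruent over the field $\R(\lambda)$ (Theorem~\ref{crit}). For $n=2$ the potentials can be replaced by canonical pairs together with fields having a constant bracket \eqref{DN} (Corollary~\ref{two}).

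Substitutions of this kind are classical for particular brackets. The Clebsch variables of hydrodynamics \cite{MW} are one example, and the Wakimoto realizations of current algebras \cite{BF} are another. Both served as models for \eqref{subst}. In one dimension, Olver \cite{O} used changes of the independent variable in a Darboux theorem for scalar operators, and Getzler \cite{G} proved a formal Darboux theorem for deformations of \eqref{DN}. Canonical forms of multidimensional averaged brackets are studied by Maltsev \cite{Ma}.

The algebraic part of the proof, Theorem~\ref{struct}, follows the use of isotropic ideals in the theory of metric Lie algebras \cite{B,KO}. For $n\geq3$ these ideals must be given by differential equations (Example~\ref{ex8}). The setting is then that of Lie pseudoalgebras, and part of Section~3 is close to the Lie and Cartan--Jacobson theorems of \cite{BDK}; we give direct proofs. To construct $U$ we combine Moser's deformation argument \cite{Mo} with the descent equations of local cohomology \cite{BBH}. The case $n=1$ is contained in \cite{DN1}, so we assume $n\geq2$.

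\section{Nondegenerate brackets and Lie algebras with\\ an invariant scalar product}

We need one result from the earlier theory.

\begin{teo}[\cite{DN2,M1}; see also \cite{M2}]
If all the metrics of a Poisson bracket \eqref{DN} are nondegenerate, then they are flat. In flat coordinates of $g^{ij1}$ all the $b^{ij\alpha}_k$ are constant, $b^{ij1}_k=0$, and
$g^{ij\alpha}=(b^{ij\alpha}_k+b^{ji\alpha}_k)u^k+g_0^{ij\alpha}$ with constant $g^{ij\alpha}_0$.
\end{teo}

Fix such coordinates, with the origin at $u_0$. The first metric is a scalar product $\la\,,\ra$ on $V=\R^N$, by which we identify $V$ with $V^*$. For a $V$-valued test function $a$ put $u(a)=\int\la u,a\ra\,d^nx$. The bracket becomes
\begin{gather}
\{u(a),u(b)\}=\int\la a,Db\ra\,d^nx+u([a,b]),\label{LP}\\
D=\pa_1+\sum_{\alpha\geq2}C^\alpha\pa_\alpha,\qquad
[a,b]=\sum_{\alpha\geq2}\bigl(R^\alpha_a\,\pa_\alpha b-R_b^\alpha\,\pa_\alpha a\bigr).\notag
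\end{gather}
The matrices $C^\alpha$ are constant and symmetric, and $(R^\alpha_a b)_k=b_k^{ji\alpha}a_ib_j$. The Jacobi identity says that $[\,,]$ is a Lie bracket and that the first term of \eqref{LP} is a $2$-cocycle.

Write $x'=(x^2,\dots,x^n)$. In this section and the next, the covectors $\lambda,\mu,\nu$ refer to $x'$, and $C(\nu)=C^\alpha\nu_\alpha$, $R_a(\nu)=R_a^\alpha\nu_\alpha$.

\begin{lem}
The form $\Phi(a,b,c)=\int\la[a,b],c\ra\,dx'$ on functions of $x'$ is totally skew-symmetric, and $C(\pa)$ is a derivation of $[\,,]$.
\end{lem}

\begin{proof}
Rescaling $x^1$ shows that $\pa_1$ and $C(\pa)$ define cocycles separately. Apply the first cocycle identity to $f_1a,f_2b,f_3c$, where the $f_i$ depend only on $x^1$. It gives $\sum_{\rm cycl}\Phi(a,b,c)\int f_1f_2f_3'\,dx^1=0$. The only linear relation among the three integrals is that their sum is zero, so $\Phi$ is cyclically symmetric. The second cocycle identity then says that $C(\pa)$ is a derivation.
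\end{proof}

Conversely, such data define a Poisson bracket. For example, let $n=2$, $N=2r$ and $C=0$. Any skew-symmetric $\Phi$ with one derivative that depends only on the quotient of $V$ by an $r$-dimensional isotropic subspace is admissible. This is the family mentioned in the Introduction.

Put $S_a(\lambda)b=-R_b(\lambda)a$, and let $T_a(\lambda)$ be the adjoint of $S_a(\lambda)$. Since $\ad a$ is a skew-adjoint differential operator, $R_a=S_a+T_a$. Hence $R_a(\nu)$ is symmetric, and
\begin{gather}
\la R_a(\nu)a,a\ra=0,\label{cyc}\\
[ae^{\lambda x},be^{\nu x}]=\rho_a(\mu,\nu)b\,e^{\mu x},\qquad
\rho_a(\mu,\nu)=S_a(\mu)+T_a(\nu),\quad \mu=\lambda+\nu.\notag
\end{gather}
Let $\cD$ be the span of the operators $\pa_2,\dots,\pa_n$, $C(\pa)$ and $R_a(\pa)=\ad a$, $a\in V$. They are commuting derivations with symmetric symbols. For $K\in\cD$ the derivation property reads
\begin{equation}\label{der}
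K(\mu)\rho_a(\mu,\nu)-\rho_a(\mu,\nu)K(\nu)=\rho_{K(\mu-\nu)a}(\mu,\nu).
\end{equation}
Putting $\mu=\varepsilon\nu$ and comparing the coefficients of $\varepsilon^0$ and $\varepsilon^1$, we get
\begin{equation}\label{line}
T_{K(\nu)a}(\nu)=T_a(\nu)K(\nu),\qquad [K(\nu),T_a(\nu)]=R_a(\nu)K(\nu)-R_{K(\nu)a}(\nu).
\end{equation}

\section{Isotropic ideals and linear differential constraints}

Let $\fa=V[x']=\fa_{-1}\oplus\fa_0\oplus\cdots$ be the graded Lie algebra of polynomial fields, where $\fa_k$ consists of those of degree $k+1$. Its graded dual is $\cV=V[\nu]$, with the pairing $\la f(\pa),b\ra|_{x'=0}$. An operator $K\in\cD$ acts on $\cV$ by $K(\nu)$. Let $\pi(A)$ be the transpose of $\ad A$. Then $\pi(\fa_k)$ lowers the degree by $k$, and $[\pi(A),K]=\pi(KA)$. In terms of generating functions, with $\mu=\lambda+\nu$,
\begin{gather}
(\pi(ae^{\lambda x})f)(\nu)=\rho_a(\nu,\mu)f(\mu)=S_a(\nu)f(\mu)+T_a(\mu)f(\mu),\label{pi}\\
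\la\pi(ae^{\lambda x})f,h\ra(\nu)=\la f(\mu),T_a(\nu)h(\nu)\ra+\la T_a(\mu)f(\mu),h(\nu)\ra.\label{pair}
\end{gather}

In this section a {\it submodule} is a graded subspace stable under $\cD$ and $\pi(\fa)$. Rank, saturation and orthogonality refer to $\R[\nu]$ or $\C[\nu]$. By \eqref{pi} and \eqref{pair}, the saturation and the orthogonal complement of a submodule are submodules. We complexify freely. We shall twice use the fact that a derivation of a commutative algebra in characteristic zero preserves the nilradical.

A {\it linear weight} is a linear map $K\mapsto\chi_K$ from $\cD$ to complex linear forms in $\nu$ such that
$$\cV_\chi=\{f\in\cV_\C:\ (K-\chi_K)^Nf=0\text{ for all }K\in\cD\}\neq0.$$
For $a\in V$ we write $\chi_a$ instead of $\chi_{R_a}$. A linear form in $\nu$ is also a vector in the complexified $x'$-space.

\begin{lem}\label{weights}
Each $\cV_\chi$ is a submodule, $\pi(\fa)\cV$ lies in the saturation of $\sum\cV_\chi$, and
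\begin{equation}\label{hom}
\chi_{K(\lambda)a}=\chi_K(\lambda)\,\chi_a .
\end{equation}
\end{lem}

\begin{proof}
Near a generic covector, the joint eigenvalues of the matrices $K(\nu)$ are holomorphic and homogeneous of degree one. Take generic $\lambda,\nu$, and decompose the map $(a,b)\mapsto\rho_a(\mu,\nu)b$ along the generalized eigenspaces at $\lambda$, $\nu$ and $\mu$. By \eqref{der}, a component that is not identically zero has eigenvalues satisfying $\chi'(\lambda)+\chi''(\nu)=\chi(\lambda+\nu)$ on an open set. Differentiation shows that $\chi,\chi',\chi''$ are the same linear function. With \eqref{pi} this proves the first two claims.

The operator $K-\chi_K$ is nilpotent on $\cV_\chi$. Commutation with $\pi(a\,\lambda x)$ is a derivation of the commutative algebra generated by $\cD$ on $\cV_\chi$. So the commutator $\pi(K(\lambda)a-\chi_K(\lambda)a)$ is nilpotent too, which is \eqref{hom}.
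\end{proof}

By \eqref{hom}, the map $\hat\chi:a\,\lambda x\mapsto(\lambda x)\chi_a$ is a homomorphism of $\fa_0$ into the Lie algebra of linear vector fields.

\begin{lem}\label{simple}
Every homomorphism of $\fa_0\otimes\C$ onto a simple Lie algebra factors through some $\hat\chi$.
\end{lem}

\begin{proof}
It suffices to show that $\fn=\bigcap\ker\hat\chi$ is solvable. Indeed, if every $\ker\hat\chi$ mapped onto the simple algebra, then so would their iterated commutator, which lies in $\fn$.

We use a trace argument from the theory of left-symmetric algebras \cite{H}. For $A,B\in\fa_0$ put $r_AB=R^\alpha_A\pa_\alpha B$ and $\sigma_AB=-r_BA$, so that $[A,B]=\sigma_AB-\sigma_BA$. The map $\sigma$ is a representation, being the action of $\fa_0$ on $\fa_{-1}=V$ applied to the values of $B$. This is equivalent to
$$r_Br_A=[\sigma_A,r_B]+r_{r_BA}.$$
Therefore $\tr(r_B^kr_A)=\tr(r_B^{k-1}r_{r_BA})$. Also $\tr r_{a\,\lambda x}=\tr R_a(\lambda)$, which vanishes on $\fn$ by Lemma~\ref{weights}. Since $r_\fn\fn\subset\fn$, all powers of $r_B$ have zero trace for $B\in\fn$, and so $r_B$ is nilpotent.

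Let $\mathfrak l\subset\fn$ be semisimple. The inclusion $\mathfrak l\to\fn$ is a $1$-cocycle for $\sigma$. By Whitehead's lemma there is $B\in\fn$ with $A=-\sigma_AB=r_BA$ for all $A\in\mathfrak l$. Hence $\mathfrak l=0$.
\end{proof}

\begin{teo}\label{struct}
Let $\cI\subset\cV$ be a maximal isotropic submodule. There is a nondegenerate subspace $Z\subset V\cap\cI^\perp$, with an orthogonal decomposition $Z_\C=\bigoplus Z_\chi$ over linear weights, such that:

{\rm(a)} $K(\nu)z\equiv\chi_K(\nu)z$ modulo $\cI_\C$ for $z\in Z_\chi$ and $K\in\cD$;

{\rm(b)} $\pi(\fa)\bigl(\cI^\perp\cap Z^\perp[\nu]\bigr)\subset\cI$;

{\rm(c)} $\Phi$ vanishes on the span of the fields $h(\pa)\varphi$, where $h\in\cI^\perp$ and $\varphi$ is a scalar test function;

{\rm(d)} if $Z_\chi\neq0$, then $\chi_{h(\lambda)}=0$ for all $h\in\cI^\perp$ and all $\lambda$.
\end{teo}

In Hamiltonian terms, the constraints $\la f(\pa),u\ra=0$, $f\in\cI$, are in involution. They commute with the fields $\la h(\pa),u\ra$, $h\in\cI^\perp$, and by (c) these fields have constant brackets modulo the constraints.

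\begin{proof}
By maximality $\cI$ is saturated, and every real submodule of $\cW=\cI^\perp/\cI$ is nondegenerate. Call a nonzero saturated submodule of $\cW_\C$ {\it minimal} if it contains no nonzero submodule of smaller rank.

Let $\cS=\widetilde\cS/\cI_\C$ be minimal, with $\pi(\fa)\cS\neq0$. By Lemma~\ref{weights} there is a linear weight $\chi$ such that $\fk=\ker\chi\subset\cD_\C$ acts nilpotently on $\cS$. By \eqref{hom}, $[\ad\fa_0,\fk]\subset\fk$.

{\it Step 1: the part $\cS_0$ of degree zero is nonzero.} Let $f\in\widetilde\cS$ be homogeneous. The expression \eqref{pi} lies in $\widetilde\cS[\lambda]=\widetilde\cS[\mu]$, and its two terms have different degrees in $\mu$. Hence
\begin{equation}\label{T0}
T_a(\mu)f(\mu)\in\widetilde\cS_0\quad\text{for every value of }\mu .
\end{equation}
The same holds with $\cI$ in place of $\widetilde\cS$. If $\cS_0=0$, then by \eqref{pair} the submodule $\pi(\fa)\cS$ is orthogonal to $\cS$ and to its conjugate $\overline\cS$. It has full rank in $\cS$. So the real submodule $\cS+\overline\cS$ is isotropic, which is impossible.

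{\it Step 2: the ideal $\fk\fa_1$ of $\fa_0$ acts by zero on every irreducible $\fa_0$-module $Y\subset\cS_0$.} This ideal is spanned by the elements $(K(\lambda)a)\,\lambda x$, $K\in\fk$. Let $\cS(\lambda)=\widetilde\cS(\lambda)/\cI_\C(\lambda)$ be the quotient of the spaces of values at $\lambda$. By \eqref{line} and \eqref{T0}, the element $(K(\lambda)^ka)\,\lambda x$ acts on $\cS_0$ as the composition
$$\cS_0\longrightarrow\cS(\lambda)\xrightarrow{K(\lambda)^k}\cS(\lambda)\xrightarrow{T_a(\lambda)}\cS_0 .$$
This is zero for large $k$, and it is nilpotent for $k=1$. Indeed, by \eqref{line}, $T_a(\lambda)$ normalizes the commutative algebra generated by $\cD$ on $\cS(\lambda)$. So it preserves the filtration by powers of the nilradical, while $K(\lambda)$ shifts this filtration.

The image of $\fa_0$ in $\mathfrak{gl}(Y)$ is reductive with scalar centre. Let $p$ be the projection of $\fa_0$ onto a simple factor of this image. By Lemma~\ref{simple} and \eqref{hom},
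$$p\bigl((K(\lambda)^ka)\,\lambda x\bigr)=\chi'_K(\lambda)^k\,p(a\,\lambda x)$$
for some linear weight $\chi'$. This vanishes for large $k$, hence for $k=1$. Thus $\fk\fa_1$ acts on $Y$ by scalars. It is spanned by elements that act nilpotently, so it acts by zero.

{\it Step 3: $\fk Y=0$.} The space $\fk Y$ is stable under $\fa_0$. It is killed by $\fa_1$ by Step~2, and by $\fa_k$, $k\geq2$, for reasons of degree. So the submodule it generates is $\C[\cD]\,\fk Y$. This lies in $\fk\cS$, whose rank is smaller than that of $\cS$, and is therefore zero. It follows also that $\C[\nu]Y$ is a submodule.

{\it Step 4: the space $Z$.} The sum of all the spaces $Y$, for all such $\cS$, is stable under conjugation. Let $Z\subset V\cap\cI^\perp$ be a lift of its real part. Then (a) holds, and different $Z_\chi$ are orthogonal because the $K(\nu)$ are symmetric. The space $Z$ is nondegenerate because it spans a real submodule of $\cW$ over $\R[\nu]$.

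Thus $\cW=Z[\nu]\oplus\cW'$, where $\cW'=(\cI^\perp\cap Z^\perp[\nu])/\cI$, and $\pi(\fa)$ kills every minimal submodule of $\cW'_\C$. The sum of these minimal submodules is real, hence nondegenerate. Its orthogonal complement in $\cW'_\C$ contains no minimal submodule and is zero. So the sum has full rank, and \eqref{pi} gives (b).

By (a) and \eqref{cyc}, $\sum_\chi\chi_z\la z_\chi,z_\chi\ra=0$ for all $z=\sum z_\chi\in Z_\C$. Separating the terms by their degrees in the $z_\chi$, we get $\chi_z=0$ whenever $Z_\chi\neq0$. Hence $\Phi$ vanishes on $Z$-valued fields. With (b) and the skew-symmetry of $\Phi$ this gives (c). Finally, (c) implies $\la\rho_{h(\lambda)}(\lambda+\nu,\nu)z,z'\ra=0$ for $z,z'\in Z_\chi$. The part linear in $\nu$ is $\chi_{h(\lambda)}(\nu)\la z,z'\ra$, and (d) follows.
\end{proof}

We make $Z$ as small as possible by adding constraints. Consider real subspaces of $Z$ whose complexifications are sums of subspaces of the $Z_\chi$. Among them choose a maximal isotropic $Z'$, and a complement $W$ to $Z'$ in $Z\cap Z'^\perp$. Then $W$ is nondegenerate, and
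\begin{equation}\label{anis}
W_\chi\text{ is definite if $\chi$ is real},\qquad\dim W_\chi\leq1\text{ if $\chi$ is not real}.
\end{equation}
Put $\cN=\cI\oplus Z'[\nu]$. It is isotropic, saturated and stable under $\cD$.

Let $\fb\supset\fz$ be the annihilators in $\fa$ of $\cN$ and of $\cI\oplus Z[\nu]$. Since $\cN=\cN^{\perp\perp}$, the space $\fb$ is spanned by the fields $h(\pa)\varphi$ with $h\in\cN^\perp$ and polynomial $\varphi$; similarly for $\fz$. Theorem~\ref{struct} therefore gives
\begin{equation}\label{bz}
\fb=\fz\oplus(Z'\oplus W)[x'],\quad[\fb,\fb]\subset\fz,\quad[\fb,\fz]=0,\quad\cD\fb\subset\fb,\quad\cD\fz\subset\fz .
\end{equation}

\section{Constant brackets in potential variables}

Let $F=V\otimes\R[\pa_1,\dots,\pa_n]$ be the space of linear differential functions $f(\xi)=\la f(\pa),\xi\ra$ of a $V$-valued field $\xi(x)$. We have $F=DF\oplus\cV$. Put
$$L=DF\oplus\cN=L_0\oplus L_1\oplus\cdots,$$
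graded by the number of derivatives. It is stable under all the $\pa_\alpha$, since $C\cN\subset\cN$.

Give $\xi$ the bracket $-D^{-1}$. The bracket of $f(\xi)$ and $h(\xi)$ has the symbol
\begin{equation}\label{symb}
-\la f(\lambda),D(\lambda)^{-1}h(-\lambda)\ra,\qquad\lambda=(\lambda_1,\dots,\lambda_n).
\end{equation}
This is a polynomial if $f$ or $h$ lies in $DF$. It is zero if both lie in $\cN$, because $D(\lambda)^{-1}$ preserves the isotropic space $\cN\otimes\R(\lambda)$. So {\it the fields in $L$ have a local constant Poisson bracket}. All our computations take place in the algebra of power series generated by $L$, and $D^{-1}$ is never applied to anything else. Note that
\begin{equation}\label{first}
\Bigl\{\int\la D\xi,a\ra\,d^nx,\ f(\xi)\Bigr\}=-f(a),\qquad f\in L .
\end{equation}

A subscript $W$ or $Z$ will denote orthogonal projection. Let $R^W_a$ and $D^W$ be the real operators on $W$-valued fields that act on $W_\chi$ as $\chi_a(\pa)$ and $\pa_1+\chi_C(\pa)$. Put
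$$w=D^W\xi_W .$$
By Theorem~\ref{struct}(a) and \eqref{symb}, the components of $w$ lie in $L_1$ and have the bracket $D^W$. Moreover, the bracket of any $f\in L$ with $w$ is divisible by $D^W$, since $\la f,D^{-1}z\ra$ is a polynomial for $z\in W$. Hence $L$ is the direct sum of the $\R[\pa]$-module generated by $w$ and the module $L'\supset L_0$ of fields that commute with $w$. Let $v=(v^1,\dots,v^m)$ be a basis of $L'\cap L_1$.

Choose a complement $V'\subset W^\perp$ to the annihilator of $L_0$ in $V$. Let $\phi=\phi^ia_i$ be the projection of $\xi$ to $V'$ along that annihilator, where $a_i$ is a basis of $V'$. The $\phi^i$ form a basis of $L_0$. By Theorem~\ref{struct}(d), if $W_\chi\neq0$, the components of $\chi_\xi$ lie in $\cI_\C$, and so $\chi_\xi=\chi_\phi$.

For $a\in V'$ consider two derivations commuting with the $\pa_\alpha$. The first, $\tau_a$, generates the translation $\xi\mapsto\xi+a$. The second is defined by $\Lambda_aw=-R^W_aw$ and $\Lambda_aL'=0$. All these derivations commute and preserve the bracket. Put $\delta_a=\tau_a+\Lambda_a$. Give each $\pa_\alpha$ the {\it weight} $1$, and give $\xi$ the weight $-1$.

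\begin{lem}\label{inv}
The series killed by all the $\delta_a$ have only terms of nonnegative weight. Those of weight zero are the power series in $v$ and
$$\widetilde w_\chi(x)=w_\chi\bigl(x+\chi_{\xi(x)}\bigr),$$
where the right-hand side is expanded by Taylor's formula.
\end{lem}

\begin{proof}
We have $\tau_{a_i}=\pa/\pa\phi^i$. So the invariants are the series $\exp(-\phi^i\Lambda_{a_i})f$, where $f$ is a series in $L_1,L_2,\dots$. Such an $f$ has weight zero exactly when it is a series in $v$ and $w$. The automorphism $\exp(-\phi^i\Lambda_{a_i})$ fixes $v$ and takes $w$ to $\widetilde w$.
\end{proof}

The following two examples, which are checked by direct computation, show the substitutions we are looking for. In both, $D=\pa_1$.

\begin{ex}\label{ex3}
Let $n=2$, $u=(a,\psi,m)$, $\la u,u\ra=2am+\psi^2$, and
$$R^2_u\,\tilde u=\bigl(a\tilde a,\ a\tilde\psi-\tfrac12\psi\tilde a,\ a\tilde m-2m\tilde a-\tfrac12\psi\tilde\psi\bigr),$$
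where the superscript is the index $\alpha=2$. This is the three-component bracket with a nonconstant eigenvalue from \cite{M1,FLS}. Let $\{q(x),p(y)\}=\delta(x-y)$ and $\{w(x),w(y)\}=\delta_1(x-y)$, the other brackets being zero. The substitution is
$$a=\frac{\pa_1q}{1+\pa_2q},\qquad\psi=\sqrt{1+\pa_2q}\ \,w(x^1,x^2+q),\qquad m=(1+\pa_2q)\,p .$$
\end{ex}

\begin{ex}\label{ex8}
Let $n=3$ and $N=8$. The field $u$ consists of two complex functions $\psi_1,\psi_2$ and two real $1$-forms $\alpha_1,\alpha_2$ on the $x'$-plane. Identify $2$-forms on this plane with functions, and put $\la u,u\ra=|\psi_1|^2+|\psi_2|^2+2\alpha_1\wedge\alpha_2$. Let the components of $[u,\tilde u]$ be
$$\psi_j:\ i\,(d\alpha_j\,\tilde\psi_j-d\tilde\alpha_j\,\psi_j),\qquad
\alpha_1:\ -d\operatorname{Im}(\bar\psi_2\tilde\psi_2),\qquad
\alpha_2:\ d\operatorname{Im}(\bar\psi_1\tilde\psi_1).$$
Taking commutators leads from any one of the four planes to the whole of the next in the cycle $\alpha_1\to\psi_1\to\alpha_2\to\psi_2\to\alpha_1$. So no proper nonzero subspace of $V$ defines an ideal, and the constraints of Theorem~\ref{struct} cannot be algebraic. They are $d\alpha_1=d\alpha_2=0$. With potentials $\xi=(\zeta_j,\beta_j)$ the substitution is
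$$\alpha_j=\pa_1\beta_j,\qquad\psi_j=e^{i\,d\beta_j}\,\pa_1\zeta_j .$$
\end{ex}

\section{Local cohomology and the vanishing\\ of the obstruction}

We use supercommutative algebras generated by the derivatives of several fields and by odd constants, with an odd derivation $s$ commuting with the $\pa_\alpha$. Adjoining the odd elements $dx^\alpha$ gives {\it cochains}, on which we put $d=d_H+s$, $d_H=dx^\alpha\pa_\alpha$. The {\it integral} of a cochain is its coefficient of $d^nx$ modulo total derivatives.

The {\it order} of a monomial is the number of its factors other than $dx^\alpha$. Its {\it degree} is the number of odd factors, including $dx^\alpha$. We extend the weight by giving all odd fields, odd constants and $dx^\alpha$ the weight $-1$, and $u$ and $w$ the weight $0$. All differentials preserve the weight, and all cochains are chosen homogeneous in degree and weight.

\begin{lem}\label{desc}
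Let $(\mathcal A,s)$ be a complex of projective $\R[\pa_1,\dots,\pa_n]$-modules. Every density with an $s$-closed integral is the top coefficient of a $d$-cocycle. A $d$-cocycle with zero integral and of form degree at most $p$ has a primitive of form degree at most $p-1$.
\end{lem}

This is the usual descent: the Koszul complex $d_H$ is exact below the top form degree, so the terms can be found one form degree at a time. The lemma applies to the monomials of positive degree in a field that is subject to no equations. Indeed, those of a given degree span a direct summand of a sum of modules $\R[\pa]\otimes M$ with the diagonal action, and such modules are free.

Let $\mathcal U$ be generated by even fields $u\in V$, $w\in W$, odd fields $c\in V$, $\eta\in W$, and an odd constant $t=t^ia_i\in V'$. Put $st=0$ and
\begin{equation}\label{s}
\begin{aligned}
sc&=-\tfrac12[c,c],&su&=-Dc-[c,u],\\
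s\eta&=-R_t^W\eta,&sw&=-D^W\eta-R^W_tw .
\end{aligned}
\end{equation}
Then $s^2=0$. Modulo total derivatives with respect to $x'$,
\begin{equation}\label{flux}
s\la c,Dc\ra\equiv\tfrac16\,\pa_1\la[c,c],c\ra,\qquad
s\la R^W_tw,\eta\ra\equiv\tfrac12\,\pa_1\la R^W_t\eta,\eta\ra .
\end{equation}
In both formulae only the term $\pa_1$ of $D$ or $D^W$ contributes. The first follows from $s\la c,\pa_1c\ra=2\la sc,\pa_1c\ra-\pa_1\la sc,c\ra$ and the skew-symmetry of $\Phi$. The second follows from the skew-adjointness of $R^W_a$.

By Lemma~\ref{desc} there is a cocycle $\omega(c)$ with top coefficient $\la c,Dc\ra$. There is also a cocycle $\omega_W(t,w,\eta)$ with top coefficient $\la R^W_tw,\eta\ra$, every term of which contains $\eta$. Put
$$\kappa_0=\omega-\omega_W-d\bigl(\la u,c\ra\,d^nx\bigr).$$
This cocycle has degree $n+2$ and weight $-n-1$. Its terms of order two cancel, so all its terms have order at least $3$. Its integral is
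\begin{equation}\label{kappa}
\int\kappa_0=-\int\Bigl(\tfrac12\la u,[c,c]\ra+\la R^W_tw,\eta\ra\Bigr)d^nx .
\end{equation}

Let $\cR$ be generated by $t$ and by an odd field $b\in V$ subject to the equations $f(b)=0$, $f\in L$. In other words, $Db=0$, and $b$ belongs to $\fb$ as a function of $x'$. The linear functions of $b$ form the module $F/L=\cV/\cN$. By \eqref{bz}, the formula $sb=-[t,b]-\frac12[b,b]$ defines a differential on $\cR$. By \eqref{bz} and Theorem~\ref{struct}(a), the homomorphism
$$r:\mathcal U\to\cR,\qquad u,w\mapsto0,\quad c\mapsto b+t,\quad\eta\mapsto b_W,$$
commutes with $s$. The class of $r\kappa_0$ is the obstruction to the construction in the next section.

\begin{prop}\label{obst}
We have $r\kappa_0=d\gamma$, where all terms of $\gamma$ have order at least $3$.
\end{prop}

\begin{proof}
Let $\cR^+$ be the ideal generated by $b_Z$ and its derivatives. We first work in $\cR/\cR^+$, where $b$ belongs to $\fz$. There $\eta=0$ and $[b,b]=0$, so $d$ preserves the degree in $b$. The cocycle becomes $\omega(b+t)=\sum_{j\geq1}\omega_j$, with $\omega_j$ of degree $j$ in $b$. There is no term $\omega_0$, because every term of $\omega$ contains a derivative.

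Introduce odd fields $e,e'$, subject to no equations, with $se=-[c,e]$ and $se'=-[c,e']$. The integral of $\la e,e'\ra$ is $s$-closed. Let $\Gamma(c;e,e')$ be a cocycle, bilinear in $e$ and $e'$, with this top coefficient. The variation $\omega'(c;e)=\frac{d}{d\varepsilon}\omega(c+\varepsilon e)|_{\varepsilon=0}$ is a cocycle with top coefficient $2\la e,Dc\ra+\pa_\alpha\la c,C^\alpha e\ra$, where $C^1=1$. Since $s(Dc)=-[c,Dc]$, Lemma~\ref{desc} gives
$$\omega'(c;e)=2\,\Gamma(c;e,Dc)+d\beta(c;e),$$
where the only terms of $\beta$ of order less than $3$ have the coefficients $\pm\la c,C^\alpha e\ra$.

The substitution $c=b+t$, $e=b$ commutes with $s$ in $\cR/\cR^+$, and it sends $Dc$ to zero. It gives $\sum j\omega_j=d\beta(b+t;b)$. As $b$ is odd, $\la b,C^\alpha b\ra=0$. So every $\omega_j$ with $j\geq2$ has a primitive of order at least $3$.

For $\omega_1=\omega'(t;b)$, observe that the cocycles $\omega'(t;e)$ and $\Gamma(t;t,De)$ have the same top coefficient. Their difference has a primitive of form degree at most $n-2$, that is, of order at least $3$. At $e=b$ the second cocycle vanishes.

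Lifting these primitives to $\cR$, we get $\gamma_0$ of order at least $3$ such that $r\kappa_0-d\gamma_0$ has coefficients in $\cR^+$. By \eqref{bz}, the field $b_Z\in Z'\oplus W$ is subject to no equations as a function of $x'$. So we may apply Lemma~\ref{desc}, in the variables $x'$, to the part of $\cR^+[dx^1]$ of order at least $3$, with the differential $s+dx^1\pa_1$. It remains to show that the integral of $r\kappa_0-d\gamma_0$ over $x'$ is zero.

This integral has three odd factors and order at least $3$, so it contains no $dx^1$. Each of its terms contains the free field $b_Z$, from which derivatives can be removed by integration by parts. Since $\cN=\cN^{\perp\perp}$, it is enough to evaluate the integral on sums of fields $h(\pa)\varphi$ with $h\in\cN^\perp$ and $\varphi$ of compact support. The term $d\gamma_0$ contributes nothing, as $\gamma_0$ has form degree at most $n-2$. By \eqref{flux}, the rest is, up to a common sign,
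$$\tfrac16\Phi(b,b,b)+\tfrac12\int\la R_t(\pa)b,b\ra\,dx'-\tfrac12\int\la R^W_tb_W,b_W\ra\,dx' .$$
The first term vanishes by Theorem~\ref{struct}(c), and the other two cancel by (a) and (b).
\end{proof}

Lift $\gamma$ to $\mathcal U$ by writing $c-t$ for $b$, and put $\kappa=\kappa_0-d\gamma$. Then $\kappa$ is a cocycle with the integral \eqref{kappa}, and $r\kappa=0$. Every term of $\kappa$ has order at least $3$ and contains $c$ or $\eta$.

\section{Darboux theorem}

\begin{teo}\label{main}
Let a Poisson bracket \eqref{DN}, with arbitrary $N$ and $n$, be nondegenerate at $u_0$. Take the flat coordinates of Section~2, and give $N$ potentials $\xi$ the constant bracket $-D^{-1}$, where $D=g^{ij\alpha}(u_0)\pa_\alpha$. There exist linear combinations $v^1,\dots,v^m$, $w^1,\dots,w^k$ of the first derivatives of $\xi$, linear maps $\chi_j:\R^N\to\C^n$, and a map $U$ analytic near the origin, such that:

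{\rm(i)} the brackets among the fields $v$, $w$ and $\chi_j\xi$ are local and constant;

{\rm(ii)} the field
$$u(x)=U\bigl(v(x),\ w^1(x+\chi_1\xi(x)),\dots,w^k(x+\chi_k\xi(x))\bigr)=D\xi+O(\xi^2)$$
has the bracket \eqref{DN}.

\noindent The pairs $(w^j,\chi_j)$ that are not real occur together with their conjugates, and $u$ is real.
\end{teo}

Here the $w^j$ are the components of $w$ in bases of the spaces $W_\chi$. A complex shift is understood by analytic continuation. Alternatively, the chain rule gives local brackets among $v$ and $\widetilde w$, with rational coefficients. Then (ii) is an identity between real analytic functions of finitely many derivatives of $v$ and $\widetilde w$. Since the linear part of the substitution is $D\xi$, it imposes no relation on $u$ and its derivatives.

\begin{proof}
Part (i) was proved in Section~4. We first construct $U$ as a formal series, and then prove that the series converges.

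{\it The equation for $U$.} Let $\cT$ be the algebra generated by $L$, the odd field $c$ and $t$, completed with respect to the order. For a series $U=D\xi+\cdots$ in $L$ of weight zero put $\Theta=\int\la U,c\ra\,d^nx$. Let $Q$ be the derivation that acts only on $c$, by $Qc=-\frac12[c,c]$. Put
$$s=Q+\{\Theta,\cdot\,\}+\delta_t,\qquad
\cM=Q\Theta+\tfrac12\{\Theta,\Theta\}+\delta_t\Theta-\tfrac12\int\la c,Dc\ra\,d^nx .$$
Then $s^2=\{\cM,\cdot\,\}$. The equation $\cM=0$ says that $U$ has the bracket \eqref{LP} and is killed by all the $\delta_a$. By Lemma~\ref{inv}, such a $U$ has the required form.

Map $\mathcal U$ to $\cT$ by $u\mapsto U$ and $\eta\mapsto\delta\Theta/\delta w=c_W+\cdots$, keeping $c$, $w$ and $t$. The variational derivative is taken with $L'$ fixed. Let $\kappa_\Theta$ be the image of $\kappa$. The formulae \eqref{s} for $sc$ and $sw$ hold in $\cT$. Those for $su$ and $s\eta$ hold up to the errors $\pm\delta\cM/\delta c$ and $\pm\delta\cM/\delta w$; this is seen by varying $c$ in $\cM$ and by computing $s^2w$.

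Let $E$ be the Euler operator counting the factors from $L$. The bracket removes two such factors, and $\tau_t$ removes one. Hence, by \eqref{kappa},
\begin{equation}\label{moser}
E\cM=s(E-1)\Theta+Q\Theta+\Lambda_t\Theta=s(E-1)\Theta+\int\kappa_\Theta .
\end{equation}
The part of $\cM$ free of $\xi$ is zero by \eqref{first}. So it is enough to make \eqref{moser} vanish.

{\it An exact complex.} Define $r:\cT\to\cR$ by $\xi\mapsto0$, $c\mapsto b+t$. It commutes with $s$ by \eqref{first}. Its composition with $\mathcal U\to\cT$ is the previous $r$, since $t_W=0$. Let $(c)$ be the differential ideal generated by $c$, and put $\cK=(c)\cap\ker r$. This ideal is stable under $s$, and it contains the coefficients of $\kappa_\Theta$.

The part $s_0$ of $s$ that preserves the order is given by $s_0f(\xi)=f(t-c)$, $f\in L$. It is a Koszul differential. Its cohomology on $\cT$ is $\cR$. Its cohomology on $\cT/(c)$ is the algebra generated by $L_1,L_2,\dots$, which lies in degree zero; this is because $V'$ is dual to $L_0$. For the same reason $(c)+\ker r$ contains all the generators of $\cT$. So in each positive order the sequence
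$$0\to\cK\to\cT\to\cR\oplus\cT/(c)\to0$$
is exact, and the $s_0$-cohomology of $\cK$ lies in degree one. Consequently {\it every $(d_H+s_0)$-cocycle of degree $n+2$ with coefficients in $\cK$ has a primitive with coefficients in $\cK$.}

{\it The induction.} We construct cochains $\vartheta_3,\vartheta_4,\dots$ with coefficients in $\cK$, of degree $n+1$ and weight $-n-1$, with $\vartheta_j$ of order $j$. Their integrals are linear in $c$ and free of $t$. Given $\vartheta=\vartheta_3+\dots+\vartheta_l$, put
$$\Theta=\int\la D\xi,c\ra\,d^nx+\sum_{j=3}^l\frac1{j-2}\int\vartheta_j,\qquad\Xi=d\vartheta+\kappa_\Theta .$$
The inductive claim is that $\Xi$ has order at least $l+1$. It holds for $l=2$ and $\vartheta=0$.

Assume the claim. Since $(E-1)\Theta=\int\vartheta$, formula \eqref{moser} reads $E\cM=\int\Xi$. So $\cM$ has order at least $l+1$. Then $d^2=\{\cM,\cdot\,\}$ raises the order by at least $l-1$, and so do the errors in \eqref{s}. Both $\vartheta$ and $\kappa$ have order at least $3$, so $d\Xi$ has order at least $l+2$.

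Hence the part $\Xi_{l+1}$ of order $l+1$ is $(d_H+s_0)$-closed. We choose $\vartheta_{l+1}$ with $(d_H+s_0)\vartheta_{l+1}=-\Xi_{l+1}$. The new term of $\Theta$ has order $l+1$, and it affects $d\vartheta$ and $\kappa_\Theta$ only in orders at least $l+2$. This proves the claim for $l+1$. In the limit $\cM=0$.

{\it Convergence.} Let $\mathcal B$ be the algebra of formal series in $v$ and $\widetilde w$. For a $V$-valued polynomial $A(x^1,\dots,x^n)$, let $X_A$ be the derivation $\{U(A),\cdot\,\}$ with the explicit variable $x$ set equal to zero. Then
$$[X_A,X_B]=X_{[A,B]},\qquad[X_A,\pa_\alpha]=X_{\pa_\alpha A}.$$
These derivations commute with the $\delta_a$. By Lemma~\ref{inv} and a count of weights, $X_A$ kills $\mathcal B$ for quadratic $A$. For linear $A$ it preserves $\mathcal B$ and kills $\phi$.

Let $\mathfrak g$ be the finite-dimensional Lie algebra of linear $A$. For $f\in\mathcal B$ define a formal series on $\mathfrak g$ by $\hat f(A)=(e^{X_A}f)(0)$. Let $\cO$ be the set of those $f$ for which $\hat f$ converges. It is a subalgebra, and it contains the inverses of its elements with nonzero constant term. By the Campbell--Hausdorff formula it is stable under $\mathfrak g$.

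If $f$ generates a finite-dimensional $\mathfrak g$-module modulo $\cO$, then $f\in\cO$. Indeed, $\hat f(\varepsilon A)$ is then a component of the solution of a linear inhomogeneous system of ordinary differential equations in $\varepsilon$, with coefficients analytic in $\varepsilon$ and $A$. In particular the components of $U$ lie in $\cO$, since $X_AU$ is an affine function of $U$.

For $f\in\mathcal B$ and constant $a$, integration by parts in $\{U(\cdot),\int f\}$ gives
$$X_af-\pa_\alpha X_{ax^\alpha}f=-\{\textstyle\int f,\la U,a\ra\}.$$
Apply $X_B$ with $B=\frac12a(\lambda x)^2$. For $A=a\,\lambda x$ we obtain
\begin{equation}\label{fin}
X_A^2f=X_{[B,a]}f+X_B\{\textstyle\int f,\la U,a\ra\}.
\end{equation}
The algebra $\mathfrak g$ has a basis of elements $a\,\lambda x$. Suppose the last term of \eqref{fin} always lies in $\cO$. Then, by the Poincar\'e--Birkhoff--Witt theorem, the module generated by $f$ is spanned modulo $\cO$ by the square-free monomials in this basis applied to $f$. Hence $f\in\cO$. We use this three times.

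First, $\pa_\alpha\phi^i\in\cO$, because its integral is zero. So the entries of the Jacobi matrix $J_\chi$ of $x\mapsto x+\chi_{\xi(x)}$, and those of its inverse, lie in $\cO$.

Second, by change of variables, $\int\widetilde w_\chi\det J_\chi\,d^nx=\int w_\chi\,d^nx$, and this is a Casimir. So $\widetilde w_\chi\in\cO$. The same change of variables shows that $\delta U(A)/\delta w_\chi$, taken at the point $x+\chi_\xi$, equals $(\det J_\chi)^{-1}\pa\la U,A\ra/\pa\widetilde w_\chi$. Since the shift does not change $x^1$,
$$X_{ax^1}\widetilde w_\chi=-(\det J_\chi)^{-1}\,\pa\la U,a\ra/\pa\widetilde w_\chi .$$
Thus $\pa U/\pa\widetilde w\in\cO$.

Third, $\{\int v^j,\cdot\,\}$ is a translation $\tau_e$ with $e\in V'$, and $\tau_eU=-\Lambda_eU$. By the chain rule and what we have just proved, this is a sum of terms $f\,\pa_\alpha h$ with $f,h\in\cO$. We have $X_B(f\,\pa_\alpha h)=fX_{\pa_\alpha B}h\in\cO$. Hence $v^j\in\cO$.

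The map $A\mapsto(\hat v(A),\hat{\widetilde w}(A))$ is therefore analytic. By \eqref{first} its linear part is $A\mapsto-(v(A),w(A))$, so it is a submersion at the origin. The formal composition of $U$ with this map is the convergent series $\hat U$. Composing with an analytic section of the submersion, we see that $U$ converges.
\end{proof}

\begin{teo}\label{crit}
For a bracket \eqref{DN} nondegenerate at $u_0$ the following are equivalent:

{\rm(i)} it is obtained from the bracket $-D^{-1}$ by an analytic first-order substitution $u=U(\pa_1\xi,\dots,\pa_n\xi)=D\xi+O(\xi^2)$;

{\rm(ii)} for each $u$ near $u_0$, the forms $g(u,\lambda)$ and $g(u_0,\lambda)$ are congruent over the field $\R(\lambda_1,\dots,\lambda_n)$.
\end{teo}

\begin{proof}
Assume (i), and take $\xi$ linear in $x$. Then $u$ is constant and takes every value near $u_0$. The linearization of $U$ has a constant symbol $U'(\lambda)$, and $g(u,\lambda)=U'(\lambda)D(\lambda)^{-1}U'(\lambda)^T$. This gives (ii).

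Assume (ii). We have $g(u,\lambda)=D(\lambda)-R_u(\lambda)$. The space $\cN\otimes\R(\lambda)$ is isotropic for this form, with orthogonal complement $\cN^\perp\otimes\R(\lambda)$. So the form is an orthogonal sum of a hyperbolic form, a form on $\cW'$ and a form on $W$. By Theorem~\ref{struct}(b) the second does not depend on $u$. The third equals $\ell_\chi(u)\la\,,\ra$ on $W_\chi$, where $\ell_\chi(u)=\lambda_1+\chi_C-\chi_u$. By Witt's cancellation theorem, the congruence class of the third form does not depend on $u$.

Suppose that $W_\chi\neq0$ and $\chi_u\not\equiv0$. For generic $u$ the linear form $\ell_\chi(u)$ differs from all the other $\ell_{\chi'}(u)$ and from all the $\ell_{\chi'}(u_0)$. Now use \eqref{anis}. If $\chi$ is real, the signature of the form at $u$ jumps across the hyperplane $\ell_\chi(u)=0$, while that of the form at $u_0$ does not. If $\chi$ is not real, $\ell_\chi(u)$ is a simple factor of the ratio of the two determinants, so this ratio is not a square. Both cases are impossible. Hence all the shifts in Theorem~\ref{main} vanish.
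\end{proof}

In Example~\ref{ex3} we have $\det g=\pm(\lambda_1-a\lambda_2)^3$, so the shift there cannot be removed.

\begin{cor}\label{two}
For $n=2$ every nondegenerate bracket \eqref{DN} is locally given by an analytic substitution
$$u=U\bigl(p,\ \pa_1q,\ \pa_2q,\ z,\ w^1(x+\chi_1q),\dots,w^k(x+\chi_kq)\bigr).$$
Here $(q,p,z,w)$ are $N$ independent fields, $(q^i,p_i)$ are canonical pairs, and the fields $(z,w)$ commute with these pairs and have a constant bracket \eqref{DN}.
\end{cor}

\begin{proof}
A saturated graded $\R[\nu]$-submodule of $V[\nu]$ in one variable is generated in degree zero. So $L$ is freely generated by $q^i=\phi^i$, $1\leq i\leq\dim L_0$, and by $N-\dim L_0$ elements of $L_1$. By \eqref{first} we may choose the latter to be $p,z,w$, where $p,z\in L'$, $\{q^i(x),p_j(y)\}=\delta^i_j\,\delta(x-y)$ and $\{q,z\}=0$. The brackets $\{p,z\}$ and $\{p,p\}$ are homogeneous constant operators of the first order. We remove them by adding linear combinations of the $\pa_\alpha q^i$ to $z$ and $p$.
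\end{proof}

Nondegeneracy was used throughout, both to linearize the bracket and to obtain the invariant scalar product. Degenerate brackets, such as that of the Lie algebra of vector fields in three or more dimensions, are not covered by these theorems.

\begin{thebibliography}{99}\small

\bibitem{DN1} B.A.Dubrovin, S.P.Novikov, Hamiltonian formalism of one-dimensional systems of hydrodynamic type and the Bogolyubov--Whitham averaging method, Soviet Math. Dokl. {\bf27} (1983), 665--669.

\bibitem{DN2} B.A.Dubrovin, S.P.Novikov, On Poisson brackets of hydrodynamic type, Soviet Math. Dokl. {\bf30} (1984), 651--654.

\bibitem{M1} O.I.Mokhov, Dubrovin--Novikov type Poisson brackets (DN-brackets), Funct. Anal. Appl. {\bf22} (1988), 336--338.

\bibitem{M2} O.I.Mokhov, The classification of nonsingular multidimensional Dubrovin--Novikov brackets, Funct. Anal. Appl. {\bf42} (2008), no.~1; arXiv:math/0611785.

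\bibitem{FLS} E.V.Ferapontov, P.Lorenzoni, A.Savoldi, Hamiltonian operators of Dubrovin--Novikov type in 2D, Lett. Math. Phys. {\bf105} (2015), 341--377.

\bibitem{St} I.A.B.Strachan, A construction of multidimensional Dubrovin--Novikov brackets, arXiv:1806.10382.

\bibitem{HBG} Y.Hong, C.Bai, L.Guo, Infinite-dimensional Lie bialgebras via affinization of Novikov bialgebras and Koszul duality, arXiv:2303.00159.

\bibitem{DH} X.Dong, Y.Hong, On quadratic Novikov algebras, arXiv:2504.09044.

\bibitem{MW} J.Marsden, A.Weinstein, Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids, Physica D {\bf7} (1983), 305--323.

\bibitem{BF} J.de Boer, L.Feh\'er, Wakimoto realizations of current algebras: an explicit construction, arXiv:hep-th/9611083.

\bibitem{O} P.J.Olver, Darboux' theorem for Hamiltonian differential operators, J. Differential Equations {\bf71} (1988), 10--33.

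\bibitem{G} E.Getzler, A Darboux theorem for Hamiltonian operators in the formal calculus of variations, Duke Math. J. {\bf111} (2002), 535--560.

\bibitem{Ma} A.Ya.Maltsev, On the canonical forms of the multi-dimensional averaged Poisson brackets, arXiv:1502.04468.

\bibitem{B} M.Bordemann, Nondegenerate invariant bilinear forms on nonassociative algebras, Acta Math. Univ. Comenianae {\bf66} (1997), 151--201.

\bibitem{KO} I.Kath, M.Olbrich, Metric Lie algebras and quadratic extensions, Transform. Groups {\bf11} (2006), 87--131.

\bibitem{BDK} B.Bakalov, A.D'Andrea, V.G.Kac, Theory of finite pseudoalgebras, Adv. Math. {\bf162} (2001), 1--140.

\bibitem{Mo} J.Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. {\bf120} (1965), 286--294.

\bibitem{BBH} G.Barnich, F.Brandt, M.Henneaux, Local BRST cohomology in gauge theories, Phys. Rep. {\bf338} (2000), 439--569.

\bibitem{H} J.Helmstetter, Radical d'une alg\`ebre sym\'etrique \`a gauche, Ann. Inst. Fourier {\bf29} (1979), no.~4, 17--35.

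\end{thebibliography}

\end{document}
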